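\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ft}{\mathfrak{t}}
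\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Lz}{(\!(z^{-1})\!)}
\newcommand{\Pz}{[\![z^{-1}]\!]}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ev}{ev}

\title{The universal $R$-matrix of the AdS/CFT Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $R$-matrix of the Hubbard model and of the AdS/CFT correspondence defines a
Hopf superalgebra $\cY$, which resembles a Yangian but does not carry the usual
shift of the spectral parameter. It has been asked since 2007 whether this matrix
is the image of a universal $R$-matrix. We prove that it is, at every nonzero value
of the coupling constant. To do so, we embed $\cY$ into Laurent series over the
ordinary Yangian of $\gl_{2|2}$ by a formal shift operator. We also obtain a
Poincar\'e--Birkhoff--Witt theorem for $\cY$, and identify its reduced quantum double
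with the Yangian double of $\gl_{2|2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $R(u,v)\in\End(\C^{2|2}\otimes\C^{2|2})$ be Beisert's scattering matrix for the
planar AdS/CFT correspondence \cite{B1,B2}, which is equivalent to Shastry's
$R$-matrix for the Hubbard model \cite{Sh}. It solves the Yang--Baxter equation, but
is not a function of $u-v$. It commutes with a Yangian of the universal central
extension of $\mathfrak{psl}_{2|2}$ \cite{B3}, and with a further ``secret''
symmetry \cite{MMT}. Beisert and de Leeuw \cite{BdL} placed all of these symmetries
in one Hopf superalgebra $\cY$, generated by a matrix $T(u)$ and a central
group-like element $\sU$. We call it the \textit{AdS/CFT Yangian}.

For the Yangian of a simple Lie algebra, the $R$-matrices of all representations
come from one series, constructed by Drinfeld \cite{Dr1}, which conjugates
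$(\tau_z\otimes\id)\Delta$ into $(\tau_z\otimes\id)\Delta^{\mathrm{op}}$. Here
$\tau_z$ shifts the spectral parameter. The problem of finding a universal
$R$-matrix behind $R(u,v)$ is as old as its Yangian symmetry; see \cite{B3,BS,BdL,BI}
and the survey \cite{T}. A first difficulty is that $T(u)\mapsto T(u-z)$ does not
preserve the relations of $\cY$. In this article we construct a substitute for
$\tau_z$, and use it to solve the existence problem.

\subsection{Main results}
Let $Y$ be the ordinary Yangian of $\gl_{2|2}$, with universal $R$-matrix
$\cR^0(z)$, and let $\bB\in Y$ be the fermion number operator; see Section
\ref{ss:R0}.

\begin{theoremintro}\label{T:intro}
There are an injective algebra homomorphism $\Phi_z:\cY\to Y\Lz$, an invertible
series $\cF(z,w)\in Y^{\otimes2}[\![z^{-1},w^{-1}]\!]$ and an element
\[
\cR(z)\in\sU^{\bB}\cdot\big(1+z^{-1}(Y\otimes\cY)\Pz\big)
\]
with the following properties, where $\Delta_\cF=\mathrm{Ad}\,\cF(z,z)\circ\Delta$.
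\begin{enumerate}[font=\upshape]
\item\label{I:1} $\Phi_z$ carries the coproduct of $\cY$ to $\Delta_\cF$, and
identifies $Y\Lz$ with a subalgebra of a completion of $\cY\otimes\C\Lz$.
\item\label{I:2} For all $x\in\cY$, one has
\begin{gather*}
(\Phi_z\otimes\id)\Delta^{\mathrm{op}}(x)
 =\cR(z)\cdot(\Phi_z\otimes\id)\Delta(x)\cdot\cR(z)^{-1},\\
(\Delta_\cF\otimes\id)\cR(z)=\cR_{13}(z)\cR_{23}(z),\qquad
(\id\otimes\Delta)\cR(z)=\cR_{13}(z)\cR_{12}(z).
\end{gather*}
\item\label{I:3} $(\id\otimes\Phi_w)\cR(z)=\cF_{21}(w,z)\,\cR^0(z-w)\,\cF(z,w)^{-1}$,
and this element acts on $\C^{2|2}\otimes\C^{2|2}$ as $R(z,w)$.
\item\label{I:4} $\Phi_z$ extends to the quantum double of $\cY$, with kernel
generated by two explicit elements. The quotient is isomorphic, as an algebra, to the
quantum double of $Y$.
\end{enumerate}
\end{theoremintro}

This combines Theorems \ref{T:Phi}, \ref{T:R} and \ref{T:double} with Corollary
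\ref{C:dense}. Any Hopf algebra has a canonical tensor with one leg in its dual. The
point of Part \eqref{I:1} is that this leg can be expressed through $\cY$ itself, so
that $\cR(z)$ is compatible with all submodules and homomorphisms of the relevant
$\cY$-modules. We also prove that $\cY$ has a basis of ordered monomials (Theorem
\ref{T:PBW}), and that it is a $2$-cocycle twist of an extension of $Y$ by $\sU$
(Theorem \ref{T:cocycle}).

The strategy is adapted from Wendlandt's proof of the Khoroshkin--Tolstoy conjecture
\cite{W2}. There, contracting one leg of Drinfeld's $R$-matrix embeds the dual
Yangian into series in $z^{-1}$ over the Yangian, and the double is identified by
comparing this embedding with the formal shift operator of \cite{W1}. Here the shift
operator is the unknown. We show that $\cY$ and the extension of $Y$ by $\sU$ have
the same dual algebra, and that their products differ by a bilinear form $\sigma$.
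Contracting $\sigma$ with two copies of $\cR^0$ produces $\cF$, and correcting
$\tau_z$ by $\cF$ produces $\Phi_z$.

\subsection{Motivation and earlier work}
The classical form of the problem is well understood. After a first proposal by
Moriyama and Torrielli \cite{MT}, Beisert and Spill \cite{BS} found a
quasitriangular Lie bialgebra, deforming the loop algebra of $\gl_{2|2}$, which
governs the classical limit of $R(u,v)$. Beisert and Im \cite{BI} derived it by
contraction and reduction. At the quantum level, Arutyunov, de Leeuw and Torrielli
matched certain blocks of the scattering matrix with the universal $R$-matrices of
$\fsl_2$ and $\gl_{1|1}$ \cite{AdLT1}. They also found evaluation modules for the
smaller Yangian of \cite{B3} which admit no $R$-matrix \cite{AdLT2}, which is one
reason to work with $\cY$. Beisert, de Leeuw and Hecht \cite{BdLH} computed a
universal $R$-matrix for a $q$-deformation of a finite-dimensional extension of
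$\mathfrak{psl}_{2|2}$. To our knowledge, none had been constructed for the Yangian.

Several of our tools are borrowed. The passage from equivalent braid group
representations to a twist is due, for constant $R$-matrices, to Kulish and Mudrov
\cite{KM}. Cocycle twists were studied by Doi \cite{Doi}, and their effect on doubles
by Majid and Oeckl \cite{MO}. The use of tensor products of vector representations to
prove flatness follows \cite{EK,Gow,Na}. The results on $Y$ in Section \ref{S:Y} are
versions of results in \cite{Gow,Na,St}, and we reprove them in the form needed here.

\subsection{Remarks}
Like Drinfeld's, our $R$-matrix is a formal series in $z^{-1}$, with no expansion in
the coupling constant. Each coefficient is determined by finitely many steps of linear
algebra, but we do not obtain a closed product formula.

Our construction does not single out the physical dressing factor. If
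$\Sigma(u,v)\in1+u^{-1}v^{-1}\C[\![u^{-1},v^{-1}]\!]$ satisfies
$\Sigma(u,v)\Sigma(v,u)=1$, then $\Sigma R$ defines the same algebra $\cY$ and again
has the properties listed in Lemma \ref{L:R}. Only the statements about the kernels of
$\rho$ and $\Phi_z$ use more than these properties. Thus $\Sigma R$ is also the image
of a universal $R$-matrix.

\subsection{Outline}
Section \ref{S:Y} introduces the two Yangians and the series $\cR^0(z)$. In Section
\ref{S:J} we compare $R(u,v)$ with Yang's matrix on all tensor powers of $\C^{2|2}$,
and in Section \ref{S:cocycle} we convert this comparison into a cocycle. Sections
\ref{S:Phi}, \ref{S:R} and \ref{S:D} treat the formal shift operator, the universal
$R$-matrix and the quantum double.

\section{The two Yangians}\label{S:Y}

\subsection{Conventions}
All spaces and algebras are $\Z/2$-graded, and the Koszul sign rule is understood. Let
$V=\C^{2|2}$, with even basis vectors $\phi_1,\phi_2$ and odd basis vectors
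$\psi_1,\psi_2$. Let $P$ be the graded permutation of $V\otimes V$, and let
$B\in\End V$ be the projection onto the odd part. Fix $\hbar\in\C^\times$. In terms of
the coupling constant, $\hbar=i/g$.

Let $\cO_n=\C[\![u_1^{-1},\dots,u_n^{-1}]\!]$, with maximal ideal $\fm$, and set
$\deg u_i=1$. The variable $u_i$ is always attached to the $i$-th copy of $V$. For
example, $R_{ij}$ means $R(u_i,u_j)$ acting in the copies $i$ and $j$. Bold letters
$\bi,\bj,\bk$ denote disjoint, possibly empty, sequences of distinct indices,
$\bi\bj$ is their concatenation, and $[n]=(1,\dots,n)$. Given matrices $X_{[n]}$ on
$V^{\otimes n}$ for all $n\geq0$, we obtain $X_\bi$ by relabelling copies and
variables together. We write $\bi\xrightarrow{ij}\bi'$ if $\bi'$ arises from $\bi$ by
replacing two consecutive entries $i,j$ by $j,i$.

For $X\in\cO_n[u_1,\dots,u_n]$, let $[X]_z\in\C[u_1,\dots,u_n]\Lz$ be the result of
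replacing each $u_i$ by $z+u_i$. This ring homomorphism is injective, because it
preserves total degree and is injective on Laurent polynomials. Similarly,
$[X]_{z,w}$ shifts the variables indexed by $\bi$ by $z$, and those indexed by $\bj$
by $w$. Denominators involving $z-w$ are expanded in powers of $z^{-1}$.

\subsection{The fundamental $R$-matrix}
Define $x^\pm(u)\in u+\C[\![u^{-1}]\!]$ by $x^\pm+1/x^\pm=u\pm\hbar/2$, and put
\[
U(u)=(x^+/x^-)^{1/2}=1+\tfrac{\hbar}{2}u^{-1}+\cdots,\qquad \eta(u)=x^+-x^-.
\]
A subscript $k$ on these series indicates the argument $u_k$. Set
$U_\bi=\prod_{i\in\bi}U_i$ and $B_\bi=\sum_{i\in\bi}B_i$.

Let $\omega_\phi=\phi_1\otimes\phi_2-\phi_2\otimes\phi_1$, and define $\omega_\psi$
likewise. Beisert's matrix $\check R(u_1,u_2)$ fixes
$\phi_a\otimes\phi_b+\phi_b\otimes\phi_a$, multiplies
$\psi_a\otimes\psi_b+\psi_b\otimes\psi_a$ by $r_0$, and sends
\begin{align*}
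\phi_a\otimes\psi_b&\mapsto r_1\,\psi_b\otimes\phi_a+r_2\,\phi_a\otimes\psi_b,&
\omega_\phi&\mapsto r_5\,\omega_\phi+r_6\,\omega_\psi,\\
\psi_b\otimes\phi_a&\mapsto r_3\,\phi_a\otimes\psi_b+r_4\,\psi_b\otimes\phi_a,&
\omega_\psi&\mapsto r_7\,\omega_\psi+r_8\,\omega_\phi.
\end{align*}
With $e=x_2^+-x_1^-$ and $\delta^\pm=x_2^\pm-x_1^\pm$, the coefficients are
\begin{gather*}
r_0=\frac{U_2(x_1^+-x_2^-)}{U_1e},\quad r_1=\frac{\delta^+}{U_1e},\quad
r_2=\frac{U_2\eta_2}{U_1e},\quad r_3=\frac{U_2\delta^-}{e},\quad r_4=\frac{\eta_1}{e},\\
r_5=1-2\,\frac{1-1/x_1^+x_2^-}{1-1/x_1^+x_2^+}\,\frac{\delta^-}{e},\qquad
r_6=\frac{2U_2}{x_1^+x_2^+-1}\,\frac{\delta^-}{e},\\
r_7=r_0+\frac{2U_2}{U_1}\,\frac{1-1/x_1^-x_2^+}{1-1/x_1^-x_2^-}\,\frac{\delta^+}{e},\qquad
r_8=-\frac{2\eta_1\eta_2}{U_1(x_1^-x_2^--1)}\,\frac{\delta^+}{e}.
\end{gather*}
This is the matrix of \cite{B2,B3}, normalized to fix $\phi_1\otimes\phi_1$. We have
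set the parameters $\alpha,\gamma$ appearing there equal to $1$, since they only
rescale the basis of $V$. Put $R=P\check R$.

\begin{lemma}\label{L:R}
The matrix $R$ has the following properties.
\begin{enumerate}[label={\upshape(R\arabic*)}]
\item\label{R1} $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ and $R_{12}R_{21}=1$.
\item\label{R2} There is an even $A\in\End(V^{\otimes2})\otimes\cO_2$ such that
\[
R_{12}=\frac{(u_1-u_2)A_{12}-\hbar P}{u_1-u_2-\hbar}.
\]
\item\label{R3} $A_{12}|_{u_1=\infty}=U_2^{B_1}$ and $A_{12}|_{u_2=\infty}=U_1^{-B_2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Yang--Baxter equation and unitarity \ref{R1} are established in \cite{B2,AFZ}.

Let $d=u_1-u_2$. Since $d-\hbar=-e(1-1/x_1^-x_2^+)$, the entries of
$(d-\hbar)\check R$ lie in $\cO_2+d\,\cO_2$. The formulas give $\check R(u,u)=1$. An
element of $\cO_2$ which vanishes at $u_1=u_2$ is divisible by
$u_2^{-1}-u_1^{-1}=d/u_1u_2$. Hence the entries of $(d-\hbar)\check R+\hbar$ lie in
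$d\,\cO_2$, which is \ref{R2}.

As $u_1\to\infty$, the tuple $(r_0,\dots,r_8)$ tends to $(-U_2,1,0,U_2,0,-1,0,U_2,0)$.
This is the first equality of \ref{R3}, and the second follows by unitarity.
\end{proof}

Yang's matrix $R^0_{12}=(u_1-u_2-\hbar P)/(u_1-u_2-\hbar)$ has the same properties,
with $A$ and $U$ replaced by $1$.

\subsection{The algebras $\cY$, $\cH$ and $Y$}
Let $\K=\C[\sU^{\pm1}]$. The following definition is taken from \cite{BdL}.

\begin{definition}
$\cY$ is the $\K$-algebra generated by the entries of even matrices
$T^{(r)}\in\End V\otimes\cY$, for $r\geq1$, subject to the relation
\[
R_{12}T_1T_2=T_2T_1R_{12},\qquad\text{where }\;T(u)=\sU^B+\sum_{r\geq1}T^{(r)}u^{-r}.
\]
Both sides are to be multiplied by $u_1-u_2-\hbar$ before coefficients are compared.
\end{definition}

It is a Hopf algebra over $\C$, with $\sU$ group-like, $\Delta(T)=T''T'$ and
$S(T)=T^{-1}$. Here one or two primes indicate the first or second copy of $\cY$.

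Replacing $R$ by $R^0$ defines a Hopf algebra $\cH$, whose generating matrix we denote
by $T^0$. The Yangian of $\gl_{2|2}$ is $Y=\cH/(\sU-1)$, with generating matrix $L(u)$.
As $R^0$ commutes with $B_1+B_2$, the formula $T^0=\sU^BL$ identifies the algebra
$\cH$ with $\K\otimes Y$. The shift homomorphism $\tau_z:Y\to Y[z]$ sends $L(u)$ to
$L(u-z)$.

For $\bi=(i_1,\dots,i_m)$, put $T_\bi=T_{i_1}\cdots T_{i_m}$, and similarly for $T^0$
and $L$.

\begin{lemma}\label{L:linear}
Let $N$ be a $\K$-module. The formula $f(T_\bi)=X_\bi$ gives a bijection between even
$\K$-linear maps $f:\cY\to N$ and sequences of even elements
$X_{[n]}\in\End(V^{\otimes n})\otimes N[\![u_1^{-1},\dots,u_n^{-1}]\!]$ such that
\[
R_{ij}X_\bi=X_{\bi'}R_{ij}\quad\text{for }\bi\xrightarrow{ij}\bi',\qquad
X_{\bi k\bj}|_{u_k=\infty}=\sU^{B_k}X_{\bi\bj}.
\]
The same holds for $\cH$, with $R^0$ in place of $R$.
\end{lemma}
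\begin{proof}
By the second condition, $X$ is determined by the coefficients of those monomials in
which every variable occurs, and these coefficients are arbitrary. Such sequences
therefore correspond to $\K$-linear maps on the free $\K$-algebra generated by the
entries of the $T^{(r)}$. The first condition says that the map vanishes on the
two-sided ideal generated by the defining relations.
\end{proof}

Define the fused matrices
\[
R_{i,\bj}=R_{ij_n}\cdots R_{ij_1},\qquad R_{\bi,\bj}=R_{i_1,\bj}\cdots R_{i_m,\bj},
\]
and likewise $R^0_{\bi,\bj}$. Iterating the defining relation gives
\begin{equation}\label{fusedRTT}
R_{\bi,\bj}\,T_\bi T_\bj=T_\bj T_\bi\,R_{\bi,\bj}.
\end{equation}
By \ref{R1} and \ref{R3}, there are representations $\rho_\bj$ of $\cY$ and $\pi_\bj$
of $Y$ given by
\[
\rho_\bj(T_0)=R_{0,\bj},\qquad\rho_\bj(\sU)=U_\bj,\qquad\pi_\bj(L_0)=R^0_{0,\bj},
\]
where we expand in $u_0^{-1}$. For $\bj=[n]$, both take values in
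$\cE_n=\End(V^{\otimes n})\otimes\cO_n[u_1,\dots,u_n]$, and $\pi_\bj$ is polynomial in
the variables. We have $(\rho_\bi\otimes\rho_\bj)\Delta=\rho_{\bi\bj}$ and
$(\pi_\bi\otimes\pi_\bj)\Delta=\pi_{\bi\bj}$. For a single index $j$, $\rho_j$ is the
\textit{fundamental representation} with rapidity $u_j$, and we write $\pi^\natural$
for $\pi_j$ at $u_j=0$.

\subsection{Poincar\'e--Birkhoff--Witt theorem}
Let $\cE\subset\prod_{n\geq0}\cE_n$ be the algebra of sequences whose degrees are
bounded above uniformly in $n$. The \textit{leading term} of a nonzero element of
$\cE$ is its homogeneous component of highest degree. The representations above
assemble into homomorphisms $\rho:\cY\to\cE$ and $\pi:Y\to\cE$.

Let $\ft=\gl(V)[t^{\pm1}]$ and $\ft_-=t^{-1}\gl(V)[t^{-1}]$. Define
$\ev:U(\ft)\to\cE$ by sending $Xt^k$ to $\big(\sum_{j=1}^nX_ju_j^k\big)_{n\geq 0}$.

\begin{lemma}\label{L:ev}
\leavevmode
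\begin{enumerate}[font=\upshape]
\item\label{ev:1} The homomorphism $\ev$ is injective.
\item\label{ev:2} Let $X\in\cE$ be homogeneous. Suppose that each $X_{[n]}$ has
entries in $\cO_n$, is invariant under relabelling, and satisfies
$X_{[n]}|_{u_n=\infty}=X_{[n-1]}$. Then $X\in\ev U(\ft_-)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a homogeneous basis of $\ft$ containing the identity matrix $I$. Write a
nonzero element of $U(\ft)$ as $\sum_\mu p_\mu(I)y_\mu$, where the $p_\mu$ are nonzero
polynomials and the $y_\mu$ are ordered monomials in the other basis vectors. Let $k$
be the greatest length of these monomials. View the $n$-th component of the image as
an element of $\ft^{\otimes n}$, and retain those basis tensors in which exactly the
first $k$ factors differ from $I$. We obtain the sum, over the $y_\mu$ of length $k$,
of $p_\mu(n)$ times the symmetrization of $y_\mu$. This is nonzero for large $n$,
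which proves \eqref{ev:1}.

In \eqref{ev:2}, we have $X_{[n]}\in(\C I\oplus\ft_-)^{\otimes n}$. The sequence is
determined by the components of the $X_{[k]}$ in $\ft_-^{\otimes k}$. These are
symmetric, and vanish for $k>-\deg X$. Let $k$ be maximal such that the component is
nonzero. Subtracting the image of a suitable combination of monomials of length $k$ in
$\ft_-$ lowers $k$, and we conclude by induction.
\end{proof}

For $X\in\gl(V)$ and $r\geq1$, let
\[
t^{(r)}(X)=(\str\otimes\id)\big(X\sU^{-B}T^{(r)}\big)\in\cY,\qquad
l^{(r)}(X)=(\str\otimes\id)\big(XL^{(r)}\big)\in Y.
\]
Let $X$ run over a homogeneous basis of $\gl(V)$ consisting of a basis of $\fsl(V)$
and the matrix $X_0=1-B/2$, for which $\str X_0=1$. Put $\bs=t^{(1)}(X_0)$, and order
the generators so that $\bs$ comes first. In an ordered monomial, each odd generator
occurs at most once.

\begin{theorem}\label{T:PBW}
The ordered monomials in the $t^{(r)}(X)$ form a $\K$-basis of $\cY$, and those in the
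$l^{(r)}(X)$ form a basis of $Y$. The maps $\rho$ and $\pi$ are injective.
\end{theorem}
\begin{proof}
Filter $\cY$ by giving $T^{(r)}$ degree $r$ and $\K$ degree $0$. By \ref{R2}, the
defining relation reads
\[
A\,T_1T_2-T_2T_1A=\hbar P\,\frac{T_1(u_1)T_2(u_2)-T_1(u_2)T_2(u_1)}{u_1-u_2}.
\]
Since $A\equiv1\bmod\fm$, the coefficient of $u_1^{-r}u_2^{-s}$ shows that
$[T_1^{(r)},T_2^{(s)}]$ has degree less than $r+s$. Thus the ordered monomials span
$\cY$. The same argument applies to $Y$.

Next we compute leading terms. We have
$R_{01}=A_{01}+\hbar(A_{01}-P)/(u_0-u_1-\hbar)$. For $r\geq1$, the coefficient of
$u_0^{-r}$ therefore has degree at most $r-1$ in $u_1$. By \ref{R3}, its component of
that degree is $\hbar(1-P)u_1^{r-1}$ if $r\geq2$, and is $\hbar(1-P-B_1/2)$ if $r=1$.
The coefficient of $u_0^0$ is $1+O(u_1^{-1})$. Consequently, in the coefficient of
$u_0^{-r}$ in $R_{0,\bj}$, degree $r-1$ is attained only when a single factor supplies
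the whole power of $u_0$.

Let $\theta(X)=\hbar(\str X-X)$. As $\str1=0$, this is a linear automorphism of
$\gl(V)$. We conclude that $\pi(l^{(r)}(X))$ has leading term $\ev(\theta(X)t^{r-1})$
for all $r\geq1$. The same holds for $\rho(t^{(r)}(X))$, with the sole exception of
$\rho(\bs)$. The leading term of $\rho(\sU-1)$ is $\ev(\frac\hbar2It^{-1})$.

It remains to treat $\bs$. This element is primitive, so it suffices to compute it in
the fundamental representation. There it commutes with the action of
$SL_2\times SL_2$ on $V$. The table lists the diagonal entries of $R_{12}$ on
$v\otimes\phi_1$ and $v\otimes\psi_1$, each followed by the coefficient of $u_1^{-1}$
in the corresponding entry of $U_2^{-B_1}R_{12}$.
\[
\begin{array}{c|cccc}
v&\phi_1&\phi_2&\psi_1&\psi_2\\\hline
v\otimes\phi_1&1&(1-r_5)/2&r_3&r_3\\
&0&\hbar&\eta_2&\eta_2\\\hline
v\otimes\psi_1&r_1&r_1&-r_0&(r_7-r_0)/2\\
&\hbar/2&\hbar/2&\eta_2+\hbar/2&\eta_2-\hbar/2
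\end{array}
\]
Summing with weights $1,1,-\frac12,-\frac12$, we find that $\bs$ acts by the scalar
\begin{equation}\label{s}
s(u)=\hbar-\eta(u)=1/x^+-1/x^-=-\hbar u^{-2}+\cdots.
\end{equation}
Hence $\rho(\bs)$ has leading term $\ev(-\hbar It^{-2})$.

The elements of $\ft$ so attached to $\sU-1$ and the $t^{(r)}(X)$ are linearly
independent. By Lemma \ref{L:ev} and the Poincar\'e--Birkhoff--Witt theorem for
$U(\ft)$, the images under $\rho$ of the ordered monomials in these generators are
linearly independent. Negative powers of $\sU$ can be cleared from any linear
relation, so both assertions about $\cY$ follow. The case of $Y$ is the same, without
$\sU$.
\end{proof}

It follows that an identity in a tensor product with some factors equal to $Y$ may be
checked after applying all $\pi_\bi$ to those factors. We use this repeatedly.

\subsection{The universal $R$-matrix of $Y$}\label{ss:R0}
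The primitive element $\bB=\frac2\hbar\,l^{(1)}(X_0)$ satisfies $\pi_\bi(\bB)=B_\bi$.
It follows that $\bB+B_0$ commutes with $L_0$, so $\mathrm{ad}\,\bB$ defines a
$\Z$-grading on $Y$.

\begin{proposition}\label{P:R0}
There is a unique $\cR^0(z)\in1+z^{-1}(Y\otimes Y)\Pz$ such that
$(\pi_\bi\otimes\id)\cR^0(z)=[L_\bi]_z$ for all $\bi$.
\end{proposition}
\begin{proof}
Let $Y_{\leq N}$ be the $N$-th term of the filtration used above. It is
finite-dimensional. The coefficients of $z^{-N}$ in the series $[L_{[n]}]_z$ form an
element $X_N\in(\prod_n\cE_n)\otimes Y_{\leq N}$, and we must show that it lies in
$\pi(Y)\otimes Y_{\leq N}$.

Since $\pi$ is injective, the dual of $Y_{\leq N}$ is spanned by matrix coefficients of
the $\pi_\bj$ at numerical values of the variables. It thus suffices to contract the
second leg with these. Reordering commuting factors and using unitarity, we obtain
\[
\pi_\bj(L_\bi)=R^0_{\bi,\bj}=(R^0_{\bj,\bi})^{-1}.
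\]
After shifting the variables indexed by $\bi$ by $z$, the right-hand side becomes the
image under $\pi_\bi$ of
\[
\big(L_{j_1}(u_{j_1}-z)\cdots L_{j_n}(u_{j_n}-z)\big)^{-1}.
\]
This is a series in $z^{-1}$ with entries in $Y$ which does not depend on $\bi$, as
required. Uniqueness and the value of the constant term follow from the injectivity of
$\pi$.
\end{proof}

\section{Comparison with Yang's matrix}\label{S:J}

\subsection{Actions of the symmetric group}
Fix $n$, and let $d_i=u_i-u_{i+1}$. Let $s_i$ exchange the variables $u_i$ and
$u_{i+1}$, and set $\partial_i=d_i^{-1}(1-s_i)$ and $p_i=s_iP_{i,i+1}$. Conjugation by
the $p_i$ is the relabelling action of the symmetric group $\mathfrak S_n$. The
operator $\partial_i$ preserves $\cO_n$ and lowers degrees by one, so
$\partial_i(\fm^N)\subset\fm^{N+1}$. Define operators on $V^{\otimes n}\otimes\cO_n$ by
\[
G_i=p_iA_{i,i+1}-\hbar\partial_i,\qquad G_i^0=p_i-\hbar\partial_i.
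\]

\begin{lemma}\label{L:Cox}
Each of the families $(G_i)$ and $(G_i^0)$ satisfies the Coxeter relations of
$\mathfrak S_n$. For $J\in\End(V^{\otimes n})\otimes\cO_n$, the equation
$G_iJ=JG_i^0$ is equivalent to $R_{i,i+1}J=(p_iJp_i)R^0_{i,i+1}$.
\end{lemma}
\begin{proof}
Work over the fraction field of $\cO_n$. By \ref{R1}, the operators
$\varphi_i=p_iR_{i,i+1}$ satisfy the Coxeter relations. They commute with scalar
functions in the same way as the $s_i$ do, so $s_i\mapsto\varphi_i$ defines a
representation of the skew group algebra $\C(u_1,\dots,u_n)\rtimes\mathfrak S_n$. By
\ref{R2},
\[
G_i=\frac{d_i+\hbar}{d_i}\,\varphi_i-\frac\hbar{d_i}.
\]
Hence $G_i$ is the image of the Demazure--Lusztig element $s_i-\hbar\partial_i$. These
elements satisfy the Coxeter relations, as they give the polynomial representation of
the degenerate affine Hecke algebra \cite{Dr2,Lu}. The same applies to
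$\varphi_i^0=p_iR^0_{i,i+1}$. Finally, the displayed formula shows that
$G_iJ=JG_i^0$ if and only if $\varphi_iJ=J\varphi_i^0$.
\end{proof}

\subsection{The intertwiners $J_\bi$}
For $\bi=(i_1,\dots,i_n)$, set $E_\bi=\prod_{a<b}U_{i_b}^{B_{i_a}}$.

\begin{proposition}\label{P:J}
For each $n$ there is a unique $J_{[n]}\in\End(V^{\otimes n})\otimes\cO_n$ such that
\begin{equation}\label{J}
R_{ij}J_\bi=J_{\bi'}R^0_{ij}\quad\text{for }\bi\xrightarrow{ij}\bi',\qquad
\frac1{n!}\sum_\bi E_\bi J_\bi=1,
\end{equation}
where $\bi$ runs over the orderings of $[n]$. It is even and congruent to $1$ modulo
$\fm$. Moreover,
\begin{equation}\label{Jstable}
J_{\bi k\bj}|_{u_k=\infty}=U_\bj^{-B_k}J_{\bi\bj}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of uniqueness]
Suppose that the difference $X$ of two solutions is nonzero. Clearing denominators in
the first equation of \eqref{J} and taking the component of highest degree, we see
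that the leading term of $X$ is $\mathfrak S_n$-invariant. It is then also the leading
term of $\frac1{n!}\sum E_\bi X_\bi$. This sum is zero, a contradiction. The argument
is unchanged if the matrices also act on a further tensor factor which is not
permuted.
\end{proof}

\begin{proof}[Proof of existence]
Let $J\equiv1\bmod\fm$ be even. Since $\partial_i\circ J=J\partial_i+\partial_i(J)s_i$,
we can write
\[
J^{-1}G_iJ=G_i^0+C_i\,p_i,
\]
where $C_i$ is an even matrix with entries in $\fm$. Suppose that $C_i\equiv0$, and
that the second equation of \eqref{J} holds, modulo $\fm^N$. This is the case for
$J=1$ and $N=1$. Let $c_i$ be the component of $C_i$ of degree $-N$.

For a word $w=(i_1,\dots,i_k)$, the operator
$J^{-1}G_{i_1}\cdots G_{i_k}J-G^0_{i_1}\cdots G^0_{i_k}$ lowers degrees by at least
$N$. Its component of degree $-N$ is $c_w\,p_{i_1}\cdots p_{i_k}$, where
\[
c_w=\sum_{a=1}^k\mathrm{Ad}(p_{i_1}\cdots p_{i_{a-1}})\,c_{i_a}.
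\]
By Lemma \ref{L:Cox}, $c_w$ depends only on the image of $w$ in $\mathfrak S_n$. It
satisfies $c_{ww'}=c_w+w\cdot c_{w'}$. Averaging over $w'$ gives $c_w=\xi-w\cdot\xi$,
where $\xi=\frac1{n!}\sum_{w'}c_{w'}$.

Now replace $J$ by $J(1+\xi+\xi_0)$, where $\xi_0$ is even, invariant and of degree
$-N$. As $\partial_i(\xi+\xi_0)$ has degree $-N-1$, this changes $c_i$ into
$c_i-\xi+\mathrm{Ad}(p_i)\xi=0$. There is a unique choice of $\xi_0$ for which the
second equation of \eqref{J} holds modulo $\fm^{N+1}$. The successive corrections
converge $\fm$-adically. By Lemma \ref{L:Cox}, the limit satisfies the first equation
of \eqref{J} for $\bi=[n]$, and so, after relabelling, for every $\bi$.
\end{proof}

\begin{proof}[Proof of \eqref{Jstable}]
Let a bar denote specialization at $u_k=\infty$, and put $K_\bi=E_\bi J_\bi$. If
$\bi\xrightarrow{kj}\bi'$, then \eqref{J} and \ref{R3} give
$U_j^{B_k}\bar J_\bi=\bar J_{\bi'}$, while $\bar E_\bi=\bar E_{\bi'}U_j^{B_k}$. Hence
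$\bar K_\bi$ does not depend on the position of $k$ in $\bi$.

Let $\bi$ now run over the orderings of the indices other than $k$. It follows that the
average of the matrices $\bar K_{\bi k}=E_\bi\bar J_{\bi k}$ is $1$. The
$\bar J_{\bi k}$ also satisfy the first equation of \eqref{J}, with the $k$-th copy of
$V$ as an unpermuted factor. By uniqueness, $\bar J_{\bi k}=J_\bi$. Therefore
$\bar K_{\bi k\bj}=K_{\bi\bj}$ for all $\bi$ and $\bj$. Since
$\bar E_{\bi k\bj}=U_\bj^{B_k}E_{\bi\bj}$, this is \eqref{Jstable}.
\end{proof}

Note that $J_\bi=1$ if $\bi$ has at most one entry. Define
\[
F_{\bi,\bj}=(J_\bi J_\bj)^{-1}J_{\bi\bj}.
\]
Iterating \eqref{J} gives $R_{\bi,\bj}J_{\bi\bj}=J_{\bj\bi}R^0_{\bi,\bj}$, that is,
\begin{equation}\label{RF}
(J_\bi J_\bj)^{-1}R_{\bi,\bj}\,J_\bi J_\bj=F_{\bj,\bi}\,R^0_{\bi,\bj}\,F_{\bi,\bj}^{-1}.
\end{equation}
Directly from the definition, we also have
\begin{equation}\label{Fcocycle}
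F_{\bi,\bj}F_{\bi\bj,\bk}=F_{\bj,\bk}F_{\bi,\bj\bk}.
\end{equation}

\section{$\cY$ as a cocycle twist}\label{S:cocycle}

Let $m$ be the product of $\cH$, and let $*$ denote convolution.

\begin{theorem}\label{T:cocycle}
\leavevmode
\begin{enumerate}[font=\upshape]
\item\label{co:1} There is a $\K$-linear isomorphism of coalgebras
$\Theta:\cH\to\cY$ such that
\[
\Theta(T^0_\bi)=J_\bi^{-1}T_\bi J_\bi.
\]
\item\label{co:2} There are mutually inverse bilinear forms $\sigma^{\pm1}$ on $\cH$
such that
\begin{equation}\label{sigma}
\sigma^{\pm1}(\sU^aT^0_\bi,\sU^bT^0_\bj)=U_\bj^{\mp a}F_{\bi,\bj}^{\pm1}
\qquad\forall\;a,b\in\Z.
\end{equation}
The form $\sigma^{-1}$ is a $2$-cocycle, and $\Theta$ is an isomorphism of Hopf
algebras when $\cH$ is given the twisted product $\sigma^{-1}*m*\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \eqref{co:1}]
By \eqref{J}, the matrices $J_\bi^{-1}T_\bi J_\bi$ satisfy the first condition of Lemma
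\ref{L:linear} for $R^0$. They satisfy the second by \eqref{Jstable}, because
$U_\bj^{-B_k}$ commutes with $\sU^{B_k}$ and with matrices acting in the other copies
of $V$. Thus $\Theta$ exists. In the same way, $T_\bi\mapsto J_\bi T^0_\bi J_\bi^{-1}$
defines its inverse.

The coefficients of the matrices $X=\sU^aT^0_\bi$ span $\cH$ over $\C$, and
$\Delta(X)=X''X'$. The matrices $\sU^aT_\bi$ satisfy the same formula, and conjugation
by a matrix with scalar entries preserves it. Hence $\Theta$ respects coproducts. It
respects counits, which send all of these matrices to $1$.
\end{proof}

\begin{proof}[Proof of \eqref{co:2}]
By \eqref{J}, $F_{\bi,\bj}^{\pm1}$ satisfies the first condition of Lemma
\ref{L:linear} for $R^0$, separately in $\bi$ and in $\bj$. By \eqref{Jstable}, setting
$u_k=\infty$ deletes $k$ and multiplies $F^{\pm1}_{\bi,\bj}$ by $U_\bj^{\mp B_k}$ if
$k\in\bi$, and simply deletes $k$ if $k\in\bj$. We may therefore apply Lemma
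\ref{L:linear} in the first argument, with $\sU$ acting as $U_\bj^{\mp1}$, and then in
the second, with $\sU$ acting as $1$. This defines $\sigma^{\pm1}$.

On a matrix $X$ with $\Delta(X)=X''X'$, one has $(f*g)(X)=g(X)f(X)$ whenever $f$ or $g$
is scalar valued. The two forms are thus inverse to each other. The cocycle condition
\[
\sigma(m\otimes\id)*(\sigma\otimes\varepsilon)=\sigma(\id\otimes m)*(\varepsilon\otimes\sigma),
\]
evaluated on $\sU^aT^0_\bi$, $\sU^bT^0_\bj$ and $\sU^cT^0_\bk$, is \eqref{Fcocycle}
multiplied by $U_\bj^{-a}U_\bk^{-a-b}$. Finally, the twisted product of $\sU^aT^0_\bi$
and $\sU^bT^0_\bj$ is $\sU^{a+b}F_{\bi,\bj}T^0_{\bi\bj}F_{\bi,\bj}^{-1}$. Its image
under $\Theta$ is
\[
\sU^{a+b}(J_\bi J_\bj)^{-1}T_\bi T_\bj\,J_\bi J_\bj
=\Theta(\sU^aT^0_\bi)\,\Theta(\sU^bT^0_\bj).\qedhere
\]
\end{proof}

\section{The formal shift operator}\label{S:Phi}

\subsection{The twist $\cF$}
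As in \cite{W2}, we contract the second leg of $\cR^0(z)$ in order to turn functionals
into series over $Y$. The character $L(u)\mapsto U(u)$ of $Y$ yields a series
$\Upsilon(z)\in1+z^{-1}Y\Pz$ with $\pi_\bj(\Upsilon(z))=[U_\bj]_z$. Using $\sigma$,
restricted to $Y\subset\K\otimes Y=\cH$, we define
\[
\cF(z,w)=\exp\big(-\bB\otimes\log\Upsilon(w)\big)\cdot
(\id\otimes\id\otimes\sigma)\big(\cR^0_{13}(z)\cR^0_{24}(w)\big).
\]
This is an element of $Y^{\otimes2}[\![z^{-1},w^{-1}]\!]$. Since
$L_\bi=\sU^{-B_\bi}T^0_\bi$, formula \eqref{sigma} gives
$\sigma(L_\bi,L_\bj)=U_\bj^{B_\bi}F_{\bi,\bj}$. Therefore
\begin{equation}\label{piF}
(\pi_\bi\otimes\pi_\bj)\cF(z,w)=[F_{\bi,\bj}]_{z,w}.
\end{equation}
In particular, $\cF$ has constant term $1$. By \eqref{Fcocycle}, $\cF(z,z)$ is a
Drinfeld twist, so $\Delta_\cF=\mathrm{Ad}\,\cF(z,z)\circ\Delta$ is coassociative.

We write $\cF_{21}(w,z)$ for the image of $\cF(w,z)$ under the flip, and set
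\[
F^+(u,z)=(\pi^\natural\otimes\id)\cF(u,z),\qquad
F^-(u,z)=(\pi^\natural\otimes\id)\cF_{21}(z,u).
\]

\subsection{The homomorphism $\Phi_z$}

\begin{theorem}\label{T:Phi}
There is a unique algebra homomorphism $\Phi_z:\cY\to Y\Lz$ such that
\begin{equation}\label{piPhi}
\pi_\bj(\Phi_z(x))=\big[J_\bj^{-1}\rho_\bj(x)J_\bj\big]_z
\end{equation}
for all $x\in\cY$ and all $\bj$. It is injective, satisfies
$(\Phi_z\otimes\Phi_z)\Delta=\Delta_\cF\,\Phi_z$, and is given by
\begin{equation}\label{PhiT}
\Phi_z(T(u))=F^-(u,z)\,L(u-z)\,F^+(u,z)^{-1},\qquad\Phi_z(\sU)=\Upsilon(z).
\end{equation}
\end{theorem}
\begin{proof}
The right-hand side of \eqref{piPhi} defines a homomorphism from $\cY$ to
$\prod_n\cE_n\Lz$. It is injective, because $\rho$ and $X\mapsto[X]_z$ are. The map
$\pi$ embeds $Y\Lz$ into the same algebra, so it suffices to show that the generators
of $\cY$ land in its image.

For $\sU^{\pm1}$ this holds by the definition of $\Upsilon$. For $T(u)$, each
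coefficient of $u^{-r}$ on the right-hand side of \eqref{PhiT} has entries in $Y\Lz$.
By \eqref{piF}, and by \eqref{RF} for $\bi=(0)$ and $u_0=u$, its image under $\pi_\bj$
is the one prescribed by \eqref{piPhi}.

Under $\pi_\bi\otimes\pi_\bj$, the coproduct identity becomes the shift of
\[
(J_\bi J_\bj)^{-1}\rho_{\bi\bj}(x)\,J_\bi J_\bj
=F_{\bi,\bj}\,J_{\bi\bj}^{-1}\rho_{\bi\bj}(x)J_{\bi\bj}\,F_{\bi,\bj}^{-1},
\]
which holds by the definition of $F_{\bi,\bj}$.
\end{proof}

In particular, $\pi^\natural\circ\Phi_z$ is the fundamental representation with
rapidity $z$.

\subsection{Density}
Let $\LL=\C\Lz$. We call a finite-dimensional $Y$-module $M$ \textit{rational} if
$p(u)L(u)$ acts on it polynomially in $u$, for some nonzero polynomial $p$. Examples
are the $\pi_\bj$ at numerical values of the variables, and the evaluation modules
attached to finite-dimensional $\gl_{2|2}$-modules. Let $Y_M$ be the image of $Y$ in
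$\End M$, and let $M_z=M\otimes\LL$, with $\cY$ acting through $\Phi_z$.

\begin{theorem}\label{T:dense}
If $M$ is rational, then the homomorphism $\cY\otimes\LL\to Y_M\otimes\LL$ induced by
$\Phi_z$ is surjective.
\end{theorem}
\begin{proof}
Let $\mathcal A$ be its image, and let $\Lambda(u)$ be the polynomial by which
$p(u)L(u)$ acts. Consider the ring $\mathcal S=\C[\![u^{-1},z^{-1}]\!][u,z]$, which
satisfies $\LL\subset\mathcal S\subset\LL(\!(u^{-1})\!)$. By \eqref{PhiT},
$p(u-z)T(u)$ acts on $M_z$ by
\[
X(u,z)=F^-(u,z)\,\Lambda(u-z)\,F^+(u,z)^{-1}\in\End V\otimes Y_M\otimes\mathcal S.
\]
The coefficients of the powers of $u$ in $X$ have entries in $\mathcal A$. Hence $X$ is
annihilated by every $\LL$-linear functional on $Y_M\otimes\LL$ which vanishes on
$\mathcal A$.

For $c\in\C$, the substitution $u=z+c$ is an $\LL$-algebra homomorphism
$\mathcal S\to\LL$. The same functionals therefore annihilate $X(z+c,z)$, and so its
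entries lie in $\mathcal A$. Now $X(z+c,z)=\Lambda(c)+O(z^{-1})$, and the entries of
the matrices $\Lambda(c)$ generate $Y_M$. Thus the algebra $\mathcal A\cap Y_M\Pz$
maps onto $Y_M$ modulo $z^{-1}$. Lifts of a basis of $Y_M$ are linearly independent
over $\LL$, so $\mathcal A=Y_M\otimes\LL$.
\end{proof}

Consider the finite direct sums of tensor products of fundamental representations with
rapidities in $z+\C$. Let $\widehat\cY$ be the inverse limit of the images of
$\cY\otimes\LL$ in these modules. This definition does not involve $Y$.

\begin{corollary}\label{C:dense}
\leavevmode
\begin{enumerate}[font=\upshape]
\item\label{de:1} There is an algebra embedding $Y\Lz\to\widehat\cY$ whose composition
with $\Phi_z$ is the natural map $\cY\to\widehat\cY$.
\item\label{de:2} On rational modules, $M\mapsto M_z$ is an exact tensor functor which
preserves simplicity and satisfies
\[
\Hom_{\cY\otimes\LL}(M_z,N_z)=\Hom_Y(M,N)\otimes\LL.
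\]
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{piPhi}, the modules defining $\widehat\cY$ are isomorphic to the $M_z$,
where $M$ is a finite direct sum of specializations of the $\pi_\bj$. Theorem
\ref{T:dense} identifies $\widehat\cY$ with $\varprojlim Y_M\otimes\LL$, and $Y\Lz$
embeds into this algebra because $\pi$ is injective. This proves \eqref{de:1}. In
\eqref{de:2}, the tensor structure is $\cF(z,z)$. The remaining assertions follow from
Theorem \ref{T:dense}, applied to $M$ and to $M\oplus N$.
\end{proof}

\section{The universal $R$-matrix}\label{S:R}

\subsection{The factor $\sU^{\bB}$}
We treat $\sU^\bB$ in the same way as the Cartan factor of the $R$-matrix of a quantum
group. It is a symbol adjoined to $Y\otimes\cY$, subject to
\[
\sU^\bB\,(y\otimes x)=(y\otimes\sU^kx)\,\sU^\bB\qquad\text{if }\;[\bB,y]=ky.
\]
Its coproducts are dictated by the facts that $\bB$ is primitive and $\sU$ is
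group-like, and $\id\otimes\Phi_w$ sends it to $\exp(\bB\otimes\log\Upsilon(w))$. It
acts on $M\otimes N$ whenever $\bB$ is diagonalizable on $M$ with integer eigenvalues.

In each identity below, these symbols can be moved to the left and cancelled. What
remains is an identity of series whose coefficients lie in an algebraic tensor
product, and which may be tested with the $\pi_\bi$.

\subsection{The element $\cR(z)$}

\begin{definition}
The \textit{universal $R$-matrix} of $\cY$ is
\[
\cR(z)=\sU^\bB\cdot(\id\otimes\Theta)\cR^0(z).
\]
We also set $\cR(z,w)=(\id\otimes\Phi_w)\cR(z)\in Y^{\otimes2}(\!(w^{-1})\!)\Pz$.
\end{definition}

\begin{theorem}\label{T:R}
For all $x\in\cY$, one has
\begin{gather}
(\Phi_z\otimes\id)\Delta^{\mathrm{op}}(x)\cdot\cR(z)
 =\cR(z)\cdot(\Phi_z\otimes\id)\Delta(x),\label{inter}\\
(\Delta_\cF\otimes\id)\cR(z)=\cR_{13}(z)\cR_{23}(z),\qquad
(\id\otimes\Delta)\cR(z)=\cR_{13}(z)\cR_{12}(z),\label{cable}\\
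\cR_{12}(z,w)\cR_{13}(z)\cR_{23}(w)=\cR_{23}(w)\cR_{13}(z)\cR_{12}(z,w),\label{YBE}\\
\cR(z,w)=\cF_{21}(w,z)\,\cR^0(z-w)\,\cF(z,w)^{-1}.\label{twist}
\end{gather}
Moreover, $(\pi^\natural\otimes\id)\cR(z)=T(z)$ and
$(\pi^\natural\otimes\pi^\natural)\cR(z,w)=R(z,w)$.
\end{theorem}
\begin{proof}
Since $\Theta$ is $\K$-linear and $T^0_\bi=\sU^{B_\bi}L_\bi$, Proposition \ref{P:R0}
and Theorem \ref{T:cocycle} give
\begin{equation}\label{piR}
(\pi_\bi\otimes\id)\cR(z)=\big[\Theta(T^0_\bi)\big]_z=\big[J_\bi^{-1}T_\bi J_\bi\big]_z.
\end{equation}
As $\rho_\bj(T_\bi)=R_{\bi,\bj}$, it then follows from \eqref{piPhi} that
\begin{equation}\label{pipiR}
(\pi_\bi\otimes\pi_\bj)\cR(z,w)=\big[(J_\bi J_\bj)^{-1}R_{\bi,\bj}\,J_\bi J_\bj\big]_{z,w}.
\end{equation}
For sequences of length one, these formulas are the last assertion of the theorem.

By \eqref{piPhi} and \eqref{piR}, the relation \eqref{inter} follows from
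\begin{equation}\label{inter2}
(\rho_\bi\otimes\id)\Delta^{\mathrm{op}}(x)\cdot T_\bi=T_\bi\cdot(\rho_\bi\otimes\id)\Delta(x).
\end{equation}
It is enough to check \eqref{inter2} on generators. It is clear for $\sU^{\pm1}$. For
$T_0$ it reads $R_{0,\bi}T_0T_\bi=T_\bi T_0R_{0,\bi}$, which is a case of
\eqref{fusedRTT}.

Under $\pi_\bi\otimes\pi_\bj\otimes\id$, the first identity of \eqref{cable} becomes
the shift of
\[
F_{\bi,\bj}\,J_{\bi\bj}^{-1}T_{\bi\bj}J_{\bi\bj}\,F_{\bi,\bj}^{-1}
=(J_\bi^{-1}T_\bi J_\bi)(J_\bj^{-1}T_\bj J_\bj),
\]
which holds by the definition of $F_{\bi,\bj}$. The second identity follows from
\eqref{piR} and $\Delta(T_\bi)=T_\bi''T_\bi'$.

Finally, \eqref{piR} and \eqref{pipiR} reduce \eqref{YBE} to \eqref{fusedRTT}, while
\eqref{piF} and \eqref{pipiR} reduce \eqref{twist} to \eqref{RF}.
\end{proof}

\subsection{Remarks}
Let $M$ be a rational $Y$-module on which $\bB$ is diagonalizable with integer
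eigenvalues, and let $N$ be any $\cY$-module. Then $\cR(z)$, followed by the flip, is
an isomorphism of $\cY$-modules $(M\otimes N)\Lz\to(N\otimes M)\Lz$. By Corollary
\ref{C:dense}, it is natural with respect to all homomorphisms of the
$\cY\otimes\LL$-modules $M_z$, as well as those of $N$.

For subquotients of tensor products of fundamental representations, such as the bound
states, \eqref{pipiR} shows that we obtain the $R$-matrices produced by fusion
(compare \cite{BdLN}). Theorem \ref{T:R} is not restricted to such modules. For
instance, $\cR(z,w)$ may be evaluated on any two $\gl_{2|2}$-modules, typical or not,
and the resulting matrices satisfy the Yang--Baxter equation.

\section{The quantum double}\label{S:D}

\subsection{Definitions}
Let $\cY^\star$ be the space of linear functionals on $\cY$ which vanish on
$(\sU-1)^k\cY$ for some $k$. It is an algebra under the product
$(fg)(x)=\sum g(x_{(1)})f(x_{(2)})$, and it is stable under left and right
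translations. The \textit{quantum double} $D\cY$ is the algebra generated by $\cY$ and
$\cY^\star$, subject to the cross relations
\begin{equation}\label{cross}
\sum x_{(2)}\cdot f(x_{(1)}\,-)=\sum f(-\,x_{(2)})\cdot x_{(1)}.
\end{equation}
These imply $xf=\sum f(S(x_{(1)})-x_{(3)})\,x_{(2)}$, so that
$D\cY=\cY^\star\cdot\cY$. We define $\cH^\star$ in the same way as $\cY^\star$, and we
define the Yangian double $DY$ by \eqref{cross}, using the full dual $Y^*$.

By Lemma \ref{L:linear}, with $\sU$ acting as $1$, there are functionals
$\chi,\beta\in\cY^\star$ such that
\[
\chi(T_\bi)=U_\bi,\qquad\beta(T_\bi)=\sum_{i\in\bi}s(u_i),
\]
where $s(u)$ is as in \eqref{s}. The functional $\chi$ is invertible. The
\textit{reduced} quantum double is the quotient of $D\cY$ by the two-sided ideal
generated by $\sU-\chi$ and $\bs-\beta$. These relations play the same role as the
identification of the two Cartan subalgebras in the double of a quantum Borel algebra.

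\subsection{$D\cY$ and the Yangian double of $\gl_{2|2}$}

\begin{theorem}\label{T:double}
The formulas
\[
\Phi_z(f)=(\id\otimes f)\cR(z)\quad(f\in\cY^\star),\qquad
\tau_z(g)=(\id\otimes g)\cR^0(z)\quad(g\in Y^*)
\]
extend $\Phi_z$ and $\tau_z$ to algebra homomorphisms from $D\cY$ and $DY$ to $Y\Lz$.
Moreover:
\begin{enumerate}[font=\upshape]
\item\label{D:1} The two homomorphisms have the same image.
\item\label{D:2} $\tau_z$ is injective, and the kernel of $\Phi_z$ is generated by
$\sU-\chi$ and $\bs-\beta$.
\end{enumerate}
Consequently, the reduced quantum double of $\cY$ is isomorphic to $DY$.
\end{theorem}

\begin{proof}
For $f\in\cY^\star$, the functional $f\circ\Theta$ lies in $\cH^\star$. It therefore
has the form
\[
\sU^a\otimes y\mapsto\sum_ka^kg_k(y),
\]
for a unique finite sequence of elements $g_k\in Y^*$, and every such sequence occurs.
Accordingly, the contraction of $\cR(z)$ with $f$ is the well-defined element
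\begin{equation}\label{Phif}
\Phi_z(f)=\sum_k\bB^k\,\tau_z(g_k)\in Y\Pz,
\end{equation}
whose image under $\pi_\bi$ is $[J_\bi^{-1}f(T_\bi)J_\bi]_z$. Since
$(fg)(T_\bi)=f(T_\bi)g(T_\bi)$, the map $\Phi_z$ is multiplicative on $\cY^\star$.
Applying $f$ to the last leg of \eqref{inter2} shows that it respects \eqref{cross}.
The same argument, with $L_\bi$ in place of $T_\bi$ and $1$ in place of $J_\bi$,
applies to $\tau_z$.

\smallskip\noindent\textit{Proof of \eqref{D:1}.}
Let $\mathcal C=\Phi_z(\cY^\star)$. By \eqref{Phif} and $\tau_z(\bB)=\bB$, it is
contained in both images, and it contains $\tau_z(Y^*)$. It also contains
$\Phi_z(\sU^{\pm1})=\Phi_z(\chi^{\pm1})$.

The coefficients of $U_\bj^{\mp a}$ are polynomials in $a$. Hence \eqref{sigma} shows
that $\sigma^{\pm1}(x,-)$ and $\sigma^{\pm1}(-,x)$ belong to $\cH^\star$ for each
$x\in\cH$. Take $x$ to be a coefficient of $T^0(u)$. By \eqref{sigma} and \eqref{piF},
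the coefficients of the powers of $u$ in $F^+(u,z)$, in $F^-(u,z)$ and in their
inverses then have entries in $\mathcal C$. Thus \eqref{PhiT} expresses
$\Phi_z(T(u))$ in terms of $\tau_z(L(u))$ and $\mathcal C$, and conversely. This proves
that the images coincide.

\smallskip\noindent\textit{Proof of \eqref{D:2}.}
We have $\rho_\bi(\sU)=\chi(T_\bi)$ and $\rho_\bi(\bs)=\beta(T_\bi)$, so $\Phi_z$
factors through the reduced double. By Theorem \ref{T:PBW}, every element of the
reduced double is a finite sum $\sum_\mu f_\mu y_\mu$, where $f_\mu\in\cY^\star$ and
the $y_\mu$ are distinct ordered monomials in the generators other than $\bs$. Let
$g_{k\mu}\in Y^*$ be the functionals attached to $f_\mu$. Under $\pi_\bi\circ\Phi_z$,
our element is sent to the shift of
\begin{equation}\label{sum}
\sum_{k,\mu}B_\bi^k\;g_{k\mu}(L_\bi)\;J_\bi^{-1}\rho_\bi(y_\mu)J_\bi.
\end{equation}
We must show that this element of $\cE$ is nonzero if some $g_{k\mu}$ is nonzero.

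Let $g\in Y^*$ be nonzero. The sequence $g(L_{[n]})$ is nonzero and satisfies the
conditions of Lemma \ref{L:linear} for $R^0$, with $\sU=1$. Its leading term therefore
satisfies the hypotheses of Part \eqref{ev:2} of Lemma \ref{L:ev}, and equals
$\ev(\bar g)$ for a nonzero $\bar g\in U(\ft_-)$.

By the proof of Theorem \ref{T:PBW}, the leading terms of the $\rho(y_\mu)$ have the
form $\ev(\bar y_\mu)$, where the $\bar y_\mu$ are distinct ordered monomials in a
basis of $\ft_+'=\fsl(V)\oplus t\,\gl(V)[t]$. Conjugation by $J_\bi$ does not change
leading terms. The top component of \eqref{sum} is thus the image under $\ev$ of
\[
\sum B^k\,\bar g_{k\mu}\,\bar y_\mu,
\]
the sum being over those pairs $(k,\mu)$ with $g_{k\mu}\neq0$ for which the degree is
maximal. As $\str B\neq0$, we have $\ft=\C B\oplus\ft_-\oplus\ft_+'$. The sum is
therefore nonzero by the Poincar\'e--Birkhoff--Witt theorem for $U(\ft)$, and so is
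its image, by Lemma \ref{L:ev}.

The injectivity of $\tau_z$ follows in the same way from the decomposition
$\ft=\ft_-\oplus\gl(V)[t]$.
\end{proof}

\begin{thebibliography}{AdLT2}

\bibitem[AdLT1]{AdLT1} G. Arutyunov, M. de Leeuw and A. Torrielli,
\textit{Universal blocks of the AdS/CFT scattering matrix}, JHEP \textbf{05} (2009), 086.

\bibitem[AdLT2]{AdLT2} G. Arutyunov, M. de Leeuw and A. Torrielli,
\textit{On Yangian and long representations of the centrally extended
$\mathfrak{su}(2|2)$ superalgebra}, JHEP \textbf{06} (2010), 033.

\bibitem[AFZ]{AFZ} G. Arutyunov, S. Frolov and M. Zamaklar,
\textit{The Zamolodchikov--Faddeev algebra for $AdS_5\times S^5$ superstring},
JHEP \textbf{04} (2007), 002.

\bibitem[B1]{B1} N. Beisert, \textit{The $\mathfrak{su}(2|2)$ dynamic $S$-matrix},
Adv. Theor. Math. Phys. \textbf{12} (2008), 945--979.

\bibitem[B2]{B2} N. Beisert, \textit{The analytic Bethe ansatz for a chain with
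centrally extended $\mathfrak{su}(2|2)$ symmetry}, J. Stat. Mech. (2007), P01017.

\bibitem[B3]{B3} N. Beisert, \textit{The $S$-matrix of AdS/CFT and Yangian symmetry},
arXiv:0704.0400.

\bibitem[BdL]{BdL} N. Beisert and M. de Leeuw, \textit{The RTT realization for the
deformed $\mathfrak{gl}(2|2)$ Yangian}, J. Phys. A \textbf{47} (2014), 305201.

\bibitem[BdLH]{BdLH} N. Beisert, M. de Leeuw and R. Hecht, \textit{Maximally extended
$\mathfrak{sl}(2|2)$ as a quantum double}, J. Phys. A \textbf{49} (2016), 434005.

\bibitem[BdLN]{BdLN} N. Beisert, M. de Leeuw and P. Nag, \textit{Fusion for the
one-dimensional Hubbard model}, J. Phys. A \textbf{48} (2015), 324002.

\bibitem[BI]{BI} N. Beisert and E. Im, \textit{Classical Lie bialgebras for AdS/CFT
integrability by contraction and reduction}, SciPost Phys. \textbf{14} (2023), 157.

\bibitem[BS]{BS} N. Beisert and F. Spill, \textit{The classical $r$-matrix of AdS/CFT
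and its Lie bialgebra structure}, Comm. Math. Phys. \textbf{285} (2009), 537--565.

\bibitem[Doi]{Doi} Y. Doi, \textit{Braided bialgebras and quadratic bialgebras},
Comm. Algebra \textbf{21} (1993), 1731--1749.

\bibitem[Dr1]{Dr1} V. G. Drinfeld, \textit{Hopf algebras and the quantum Yang--Baxter
equation}, Dokl. Akad. Nauk SSSR \textbf{283} (1985), 1060--1064.

\bibitem[Dr2]{Dr2} V. G. Drinfeld, \textit{Degenerate affine Hecke algebras and
Yangians}, Funct. Anal. Appl. \textbf{20} (1986), 58--60.

\bibitem[EK]{EK} P. Etingof and D. Kazhdan, \textit{Quantization of Lie bialgebras,
III}, Selecta Math. (N.S.) \textbf{4} (1998), 233--269.

\bibitem[Gow]{Gow} L. Gow, \textit{Gauss decomposition of the Yangian
$Y(\mathfrak{gl}_{m|n})$}, Comm. Math. Phys. \textbf{276} (2007), 799--825.

\bibitem[KM]{KM} P. P. Kulish and A. I. Mudrov, \textit{On twisting solutions to the
Yang--Baxter equation}, Czechoslovak J. Phys. \textbf{50} (2000), 115--122.

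\bibitem[Lu]{Lu} G. Lusztig, \textit{Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[MO]{MO} S. Majid and R. Oeckl, \textit{Twisting of quantum differentials and
the Planck scale Hopf algebra}, Comm. Math. Phys. \textbf{205} (1999), 617--655.

\bibitem[MMT]{MMT} T. Matsumoto, S. Moriyama and A. Torrielli, \textit{A secret
symmetry of the AdS/CFT $S$-matrix}, JHEP \textbf{09} (2007), 099.

\bibitem[MT]{MT} S. Moriyama and A. Torrielli, \textit{A Yangian double for the
AdS/CFT classical $r$-matrix}, JHEP \textbf{06} (2007), 083.

\bibitem[Na]{Na} M. Nazarov, \textit{Double Yangian and the universal $R$-matrix},
Jpn. J. Math. \textbf{15} (2020), 169--221.

\bibitem[Sh]{Sh} B. S. Shastry, \textit{Exact integrability of the one-dimensional
Hubbard model}, Phys. Rev. Lett. \textbf{56} (1986), 2453--2455.

\bibitem[St]{St} V. A. Stukopin, \textit{The Yangian double of the Lie superalgebra
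$A(m,n)$}, Funct. Anal. Appl. \textbf{40} (2006), 155--158.

\bibitem[T]{T} A. Torrielli, \textit{Yangians, $S$-matrices and AdS/CFT},
J. Phys. A \textbf{44} (2011), 263001.

\bibitem[W1]{W1} C. Wendlandt, \textit{The formal shift operator on the Yangian
double}, arXiv:2008.10590.

\bibitem[W2]{W2} C. Wendlandt, \textit{The restricted quantum double of the Yangian},
arXiv:2204.00983.

\end{thebibliography}

\end{document}
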